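\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\Ga}{\varGamma}
\newcommand{\Om}{\varOmega}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\N}{\mathsf N}
\newcommand{\SL}{\mathscr S^\dagger_\varGamma}
\newcommand{\DL}{\mathscr D^\dagger_\varGamma}

\title{Square integrable harmonic functions as surface potentials\\ on Lipschitz curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Munnier proved that a square integrable harmonic function in a polygon is both a single layer potential and a double layer potential, with densities in the duals of the trace spaces of $H^2$. We determine what happens for an arbitrary Lipschitz Jordan curve. On either side of the curve, a representation as the sum of the two potentials always exists. One potential is enough, and then either one is, if and only if the Green function of the opposite side satisfies a capacitary inequality. This inequality holds for curvilinear polygons with $\mathcal C^{1,\alpha}$ edges, $\alpha>1/2$, and for some nowhere $\mathcal C^1$ curves. It fails for a $\mathcal C^{1,1/2}$ curve and for a convex $\mathcal C^1$ curve.
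\end{abstract}

{\small\noindent\textbf{\textit{Keywords---}} Harmonic Bergman space, layer potentials, Lipschitz domains, capacity, div-curl estimates.

\noindent\textbf{\textit{MSC---}} 35C15, 31A10, 35J25.}

\section{Introduction}
Let $\Ga$ be a Lipschitz Jordan curve in the plane, with interior $\Om^-$ and exterior $\Om^+$. The harmonic functions in $L^2(\Om^-)$ form the harmonic Bergman space $\mathscr H(\Om^-)$. In order to compute the orthogonal projection onto this space by boundary elements, one would like to describe its members as layer potentials. The classical potentials only reach functions of finite energy, so larger spaces of densities are needed.

Such spaces were provided by Munnier \cite{Mu}. Denote by $\gamma_d$ and $\gamma_n$ the Dirichlet and Neumann traces on $\Ga$, put
$$\mathcal H^{3/2}(\Ga)=\gamma_dH^2_{\ell oc}(\R^2),\qquad \mathcal H^{1/2}(\Ga)=\gamma_nH^2_{\ell oc}(\R^2),$$
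and let $\mathcal H^{-3/2}(\Ga)$ and $\mathcal H^{-1/2}(\Ga)$ be the dual spaces. By \cite[Theorem 4.1]{Mu}, the single and double layer potentials extend to bounded operators
$$\SL:\mathcal H^{-3/2}(\Ga)\longrightarrow L^2_{\ell oc}(\R^2),\qquad \DL:\mathcal H^{-1/2}(\Ga)\longrightarrow L^2_{\ell oc}(\R^2).$$
As in that paper, we dilate $\Ga$ so that its logarithmic capacity is less than $1$. Let $\mathscr H(\Om^+)$ be the space of harmonic functions in $L^2_{\ell oc}(\overline{\Om^+})$ that behave like $c\ln|x|+\mathscr O(1/|x|)$ at infinity, for some $c\in\R$. Let $\mathscr H_0(\Om^+)$ be the subspace where $c=0$, and put $\mathscr H_0(\Om^-)=\mathscr H(\Om^-)$. The representation theorem of \cite[Theorem 1.2, Corollaries 8.1 and 8.2]{Mu} says that, \emph{if $\Ga$ is a straight polygon}, every element of $\mathscr H(\Om^\pm)$ is a single layer potential and every element of $\mathscr H_0(\Om^\pm)$ is a double layer potential.

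Our purpose is to settle the representation problem for all the curves on which these potentials are defined. The first result requires no additional assumption.

\begin{theorem}\label{T1}
Let $\Ga$ be a Lipschitz Jordan curve and choose one of the two signs. For every $u\in\mathscr H(\Om^\pm)$ there exist $q\in\mathcal H^{-3/2}(\Ga)$ and $p\in\mathcal H^{-1/2}(\Ga)$, depending linearly and continuously on $u$, such that
$$u=\SL q+\DL p\quad\text{in }\Om^\pm.$$
\end{theorem}

This is not Green's representation formula. That formula would represent the extension of $u$ by zero, which is impossible in general even for a polygon (see \cite[Theorem 1.7]{Mu} and its proof).

To decide when one potential is enough, let $g$ be the Green function of $\Om^\pm$, with pole at infinity for $\Om^+$ and at any fixed point for $\Om^-$ (it is normalized in Section~\ref{S2}). On the collar $U=\{0<g<1\}$, define
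\begin{equation}\label{defE}
\dd\mu=|\nabla^2g|^2\dd x,\qquad \mathcal E(F)=\int_U\big(|\nabla F|^2+F^2\big)|\nabla g|^2\dd x,\qquad
\mathcal F=\big\{F\in H^1_{\ell oc}(U)\cap L^2(\mu):\mathcal E(F)<\infty\big\}.
\end{equation}
The measure $\mu$ may be infinite. For a compact set $E\subset U$, put $\Capa(E)=\inf\{\mathcal E(F):F\in\mathcal F,\ F\geqslant1\text{ a.e. on }E\}$. We say that \emph{condition $(\mathrm C^\pm)$ holds} if there is a constant $C$ such that
$$\mu(E)\leqslant C\,\Capa(E)\qquad\text{for every compact set }E\subset U.$$

\begin{theorem}\label{T2}
Let $\Ga$ be a Lipschitz Jordan curve and choose one of the two signs. The following are equivalent:
\begin{enumerate}
\item Every $u\in\mathscr H(\Om^\pm)$ is the restriction of $\SL q$ for some $q\in\mathcal H^{-3/2}(\Ga)$.
\item Every $u\in\mathscr H_0(\Om^\pm)$ is the restriction of $\DL p$ for some $p\in\mathcal H^{-1/2}(\Ga)$.
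\item Condition $(\mathrm C^\mp)$ holds.
\end{enumerate}
\end{theorem}

The same condition governs the solvability of the Laplace equation in $L^2$. The interior Dirichlet and Neumann problems are solved in \cite[Theorems 7.1 and 7.3]{Mu} for polygons, and in \cite{GM} for quasi-convex domains. We show in Theorem~\ref{Tlap} that each of them is solvable for all data exactly when $(\mathrm C^-)$ holds.

We next apply the criterion. Regard the unit normal $n$ as a complex number. We call $\Ga$ a \emph{generalized polygon} if every point of $\Ga$ has a neighborhood in which
\begin{equation}\label{genpol}
e^{-i\sigma}n\in K\quad\text{a.e. on }\Ga,
\end{equation}
for some real function $\sigma\in\mathcal C^{0,\alpha}(\Ga)$ with $\alpha>1/2$, and some closed subset $K$ of the unit circle of zero length. Lipschitz curvilinear polygons with $\mathcal C^{1,\alpha}$ edges are of this type, with $K$ reduced to two points. So are Lipschitz curves that are locally graphs of functions whose slopes lie in a closed null set. An example is the graph of $x\mapsto\int_0^x\mathbf 1_E$ for any measurable set $E$, which may be nowhere $\mathcal C^1$.

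\begin{theorem}\label{T3}
A generalized polygon satisfies $(\mathrm C^+)$ and $(\mathrm C^-)$. Hence each of the two representations of Theorem~\ref{T2} holds on both sides.
\end{theorem}

The exponent $1/2$ cannot be reached, and convexity is no substitute for smoothness:

\begin{theorem}\label{T4}
\begin{enumerate}
\item There is a Jordan curve of class $\mathcal C^{1,1/2}$ for which both representations of Theorem~\ref{T2} fail on both sides.
\item There is an explicit family $(\Ga_s)_{0<s\leqslant1}$ of strictly convex $\mathcal C^1$ curves, analytic except at two points, for which these representations hold in $\Om^+$ for every $s$, and hold in $\Om^-$ if and only if $s\neq1/2$.
\end{enumerate}
\end{theorem}

Let us outline the analysis and its relation to earlier work. As in \cite{Mu}, a function is represented by extending it suitably to the other side of $\Ga$. By duality, this reduces to an a priori estimate of $\|w\|_{H^2}$ by $\|\Delta w\|_{L^2}$, for functions $w$ \emph{already known to be in $H^2$} and satisfying a boundary condition. Such estimates are classical for polygons and for convex domains \cite{Gr,Ka}; see \cite{CKR} for related div-curl inequalities on piecewise smooth domains. They also follow from $H^2$ regularity, for which sharp conditions in terms of multipliers and capacities are due to Maz'ya and Shaposhnikova \cite[Chap.~14]{MS} and to Cianchi and Maz'ya \cite{CM}. The threshold $\mathcal C^{1,1/2}$ is familiar in that theory. So are the profiles $c|x|/\ln(1/|x|)$, with a critical constant $c$, on which our curves $\Ga_s$ are modeled \cite[\S14.6]{MS}.

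Regularity is however much stronger than the a priori estimate. It fails at a reentrant corner, where the estimate holds. It also fails in the domains built from lacunary series by Filonov \cite{Fi} and Costabel \cite{Co}, where the estimate is trivial because $H^2\cap H^1_0=H^2_0$. Outside $\Ga_s$, regularity fails for all $s\geqslant1/2$, and the estimate only for $s=1/2$. We are not aware of an earlier characterization of the Lipschitz domains on which the estimate holds. Its Dirichlet version is announced for all of them in \cite{AM}; the first curve of Theorem~\ref{T4} is a counterexample. (Other statements of \cite{AM} are refuted in \cite{JK}.)

Our main step is to decompose a vector field normal to $\Ga$ in the moving frame defined by $\nabla g$. On every Lipschitz domain, the divergence and the curl turn out to control all the terms in the gradient of the field except one (Proposition~\ref{Pkey}). Condition $(\mathrm C^\pm)$ is exactly what is needed to bound that term. When both traces are available, it is bounded by an orthogonality argument, and this gives Theorem~\ref{T1}.

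Section~\ref{S2} collects the background material. The moving frame is studied in Section~\ref{S3}, and the a priori estimates in Section~\ref{S4}. Theorems~\ref{T1} and \ref{T2} are proved in Section~\ref{S5}, together with the result on the Laplace equation. Sections~\ref{S6} and \ref{S7} contain the proofs of Theorems~\ref{T3} and \ref{T4}. The notation is summarized in an appendix.

\section{Notations and recalls}\label{S2}
\subsection*{Geometric settings}
A Lipschitz curve is locally the graph of a Lipschitz function, in suitable orthonormal coordinates. We identify $\R^2$ with $\mathbb C$ and write $v^\perp=(-v_2,v_1)$. The normal $n$ points out of $\Om^-$, and $\tau=n^\perp$. The letter $C$ denotes constants independent of the functions being estimated.

Let $D^-=\{|\zeta|<1\}$ and $D^+=\{|\zeta|>1\}\cup\{\infty\}$. A sign being chosen, let $\phi$ be a conformal map of $D^-$ onto $\Om^-$, or of $D^+$ onto $\Om^+\cup\{\infty\}$ with $\phi(\infty)=\infty$. The Green function is $g=\pm\ln|\phi^{-1}|$. The collar $U$ is a Lipschitz domain bounded by $\Ga$ and by the analytic curve $\varSigma=\{g=1\}$, and $A=\phi^{-1}(U)$ is an annulus.

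We fix an open disk $B$ containing $\overline{\Om^-}$ and the closures of both collars, and we put $O^-=\Om^-$ and $O^+=\Om^+\cap B$. For the chosen sign we write $O=O^\pm$ and $O'=O^\mp$. We also fix $\chi\in\mathscr D(B)$, equal to $1$ near $\Ga$ and to $0$ near $\Om^\pm\setminus U$.

\subsection*{Traces and surface potentials}
We use the following standard facts on bounded Lipschitz domains (see \cite{Gr} and \cite[\S2]{Mu}). There is a bounded extension operator for $H^2$. A function of $H^2$ is in $H^2_0$ if and only if both its traces vanish, and $\|w\|_{H^2}\leqslant C\|\Delta w\|_{L^2}$ on $H^2_0$. If $w\in H^2$, then $\gamma_dw\in H^1(\Ga)$, with tangential derivative $\tau\cdot\nabla w$.

The spaces $\mathcal H^{3/2}(\Ga)=\gamma_dH^2_0(B)$ and $\mathcal H^{1/2}(\Ga)=\gamma_nH^2_0(B)$ carry the quotient norms, which are equivalent to those of \cite{Mu}. For $q$ and $p$ in the dual spaces, $\gamma_d^*q:w\mapsto\langle q,\gamma_dw\rangle$ and $\gamma_n^*p:w\mapsto\langle p,\gamma_nw\rangle$ are distributions in $H^{-2}(\R^2)$ supported in $\Ga$. With $G(x)=-\frac1{2\pi}\ln|x|$, we have
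\begin{equation}\label{pot}
\SL q=G*\gamma_d^*q,\qquad \DL p=G*\gamma_n^*p.
\end{equation}
Indeed, by \cite[Theorem 4.1]{Mu}, the difference of the two sides is harmonic in $\R^2$ and tends to zero at infinity. The reader may take \eqref{pot} as a definition. These functions restrict to elements of $\mathscr H(\Om^\pm)$ and $\mathscr H_0(\Om^\pm)$ respectively.

For the classical potentials, $\gamma_d\mathscr S_\Ga:H^{-1/2}(\Ga)\to H^{1/2}(\Ga)$ is an isomorphism, $\gamma_n\mathscr D_\Ga$ maps $H^{1/2}(\Ga)$ onto the elements of $H^{-1/2}(\Ga)$ of zero mean, and $\mathscr D_\Ga1$ is a nonzero constant in $\Om^-$ (see \cite[Chap.~8]{Mc} and \cite[\S2]{Mu}). Consequently:

\begin{lemma}\label{Lclass}
A harmonic function $v\in L^2(B)$ coincides in $\Om^-$ with a classical single layer potential, and also with a classical double layer potential. The densities can be chosen to depend linearly and continuously on $v$.
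\end{lemma}

We also recall Peetre's lemma: if $T$ is a bounded operator between Hilbert spaces and $\|y\|\leqslant C(\|Ty\|+\|Ry\|)$ for some compact operator $R$, then $T$ has closed range.

\subsection*{The conformal map on a Lipschitz boundary}
The map $\phi$ extends to a homeomorphism of the closures. Since $\Ga$ is rectifiable, $\phi$ is absolutely continuous on the unit circle, its derivative there is given a.e.\ by the nonzero radial limit of $\phi'$, and $\phi$ and $\phi^{-1}$ preserve boundary sets of zero length \cite[Theorems 2.6 and 6.8]{Po}.

The Dirichlet integral is conformally invariant. By density of smooth functions, it follows that $u\in H^1(U)$ implies $u\circ\phi\in H^1(A)$, and that the traces of these two functions correspond a.e. In particular, the trace of $u$ on $\Ga$ is given a.e.\ by the radial limits of $u\circ\phi$.

Let $\vartheta=\arg\phi'$, a harmonic function in $D^\pm$. The next lemma is classical for graph domains \cite{Ke}. We prove it by Lindel\"of's argument (compare \cite[Theorem 3.2]{Po}).

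\begin{lemma}\label{Langle}
The function $\vartheta$ is bounded. There are $\beta<\pi/2$, a finite cover of the unit circle by open arcs $I_j$, and constants $c_j$, such that the boundary values $\vartheta^*$ of $\vartheta$ satisfy $|\vartheta^*-c_j|\leqslant\beta$ a.e.\ on $I_j$.
\end{lemma}
\begin{proof}
Let $\Lambda$ bound the Lipschitz constants of finitely many graphs covering $\Ga$. Choose $\eta>0$ with $2\beta:=2\arctan\Lambda+\eta<\pi$. Take arcs $I_j$ of length at most $\eta$, such that $\phi$ maps a neighborhood of $\overline{I_j}$ in the circle into one of the graphs. For small $\delta>0$, the function
$$Q_\delta(\zeta)=\frac{\phi(e^{i\delta}\zeta)-\phi(\zeta)}{(e^{i\delta}-1)\zeta}$$
is holomorphic in $D^\pm$, and continuous and zero-free on its closure. It equals $\phi'$ at the center ($0$ or $\infty$). Let $\vartheta_\delta$ be the branch of $\arg Q_\delta$ equal to $\vartheta$ at the center.

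For $\zeta\in I_j$, the chord in the numerator lies in a fixed sector of opening $2\arctan\Lambda$. Hence the oscillation of $\vartheta_\delta$ on $I_j$ is at most $2\beta$. The oscillation on the whole circle is then bounded independently of $\delta$, and so is $\vartheta_\delta$, by the maximum principle. Since $\vartheta_\delta\to\vartheta$ locally uniformly as $\delta\to0$, the function $\vartheta$ is bounded and $\vartheta_\delta\to\vartheta^*$ weakly-$*$ on the circle. The bound on the oscillation passes to this limit.
\end{proof}

On $U$ we define
$$h=\ln|\nabla g|,\qquad \nu=\nabla g/|\nabla g|,$$
and locally we write $\nu=e^{i\theta}$. The function $\partial_1g-i\partial_2g=e^{h-i\theta}$ is holomorphic. Therefore $\theta$ is harmonic, $\nabla\theta$ is globally defined, and
\begin{equation}\label{CR}
\nabla h=(\nabla\theta)^\perp,\qquad|\nabla\nu|=|\nabla h|,\qquad|\nabla^2g|^2=2e^{2h}|\nabla h|^2.
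\end{equation}
Moreover $\nu\circ\phi=\pm e^{i\vartheta}\zeta/|\zeta|$, and this function has radial limits $\pm n\circ\phi$ a.e.\ on the unit circle.

\section{Main function spaces}\label{S3}
From now on, $\|\cdot\|$ without subscript is the norm of $L^2(U)$. We introduce the spaces
\begin{align*}
X&=\big\{f\in H^1(U;\R^2):\ f\cdot\tau=0\text{ on }\Ga,\ f=0\text{ on }\varSigma\big\},\\
V&=\big\{a\in H^1(U):\ \|a\nabla h\|<\infty,\ a=0\text{ on }\varSigma\big\},
\end{align*}
and we put $\N(f)=\|\dv f\|+\|\curl f\|+\|f\|$, where $\curl f=\partial_1f_2-\partial_2f_1$.

We begin with a Hardy inequality. It shows that $H^1_0(U)\subset V$, and it is essential for us that its leading constant is less than $1$.

\begin{lemma}\label{Lhardy}
There exist $\lambda<1$ and $C$ such that $\|b\nabla h\|^2\leqslant\lambda\|\nabla b\|^2+C\|b\|^2$ for all $b\in H^1_0(U)$.
\end{lemma}
\begin{proof}
Fix $\beta'\in(\beta,\pi/2)$. By Lemma~\ref{Langle} and Poisson's formula, $\overline U$ is covered by finitely many open sets $\omega_j$ such that, in $\omega_j\cap U$, a branch of $\theta$ stays within $\beta'$ of a constant $d_j$. Choose $m>1$ with $m\beta'<\pi/2$. The function $\psi=\cos\big(m(\theta-d_j)\big)$ is positive and satisfies $-\Delta\psi=m^2|\nabla h|^2\psi$. For $v\in\mathscr D(\omega_j\cap U)$, an integration by parts then gives
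$$\|\nabla v\|^2-m^2\|v\nabla h\|^2=\int\psi^2|\nabla(v/\psi)|^2\geqslant0.$$
Take $\chi_j\in\mathscr D(\omega_j)$ with $\sum\chi_j^2=1$ on $\overline U$. For $b\in\mathscr D(U)$, apply the inequality to $v=\chi_jb$ and sum, using $\sum|\nabla(\chi_jb)|^2=|\nabla b|^2+b^2\sum|\nabla\chi_j|^2$. This gives the claim with $\lambda=m^{-2}$. It extends to $H^1_0(U)$ by Fatou's lemma.
\end{proof}

The frame $(\nu,\nu^\perp)$ is in general not in $H^1(U)$. Nevertheless, the fields in $X$ have $H^1$ components in it.

\begin{lemma}\label{Lframe}
We have $X=\{a\nu+b\nu^\perp:\ a\in V,\ b\in H^1_0(U)\}$. The trace of $a\nu+b\nu^\perp$ on $\Ga$ is $\pm an$.
\end{lemma}
\begin{proof}
If $a\in V$ and $b\in H^1_0(U)$, then $a\nu+b\nu^\perp$ is in $H^1$ by \eqref{CR} and Lemma~\ref{Lhardy}. Taking radial limits in $A$ shows that its trace is $\pm an$, so it belongs to $X$.

Conversely, let $f\in X$. It suffices to prove that $|f|\,|\nabla h|\in L^2(U)$. Indeed, $a=f\cdot\nu$ and $b=f\cdot\nu^\perp$ are then in $V$, and the trace of $b$ on $\Ga$ is $\pm f\cdot\tau=0$.

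Let $\psi=(\bar\zeta/|\zeta|)\,f\circ\phi$, extended by zero to $D^\pm$, and let $\rho=|\psi|$. Composing with $\zeta\mapsto1/\zeta$ if necessary, we regard $\psi$, $\rho$ and $\vartheta$ as functions on the unit disk $D$, and we write $\|\cdot\|_2$ for the norm of $L^2(D)$. Then $\psi$ and $\rho$ are in $H^1(D)$, and $\psi\in\R e^{i\vartheta^*}$ a.e.\ on the circle. Since $\nabla\arg\zeta$ is bounded on $A$, what we have to show is that $\|\rho\nabla\vartheta\|_2<\infty$.

Because $\beta<\pi/2$, the formula $M_j(re^{it})=|r|t$, for $r\in\R$ and $|t-c_j|\leqslant\beta$, defines a Lipschitz function on a double cone. Extend it to a Lipschitz function on $\mathbb C$. Let $\eta_j$ be smooth functions on $\overline D$ whose restrictions to the circle form a partition of unity subordinate to the arcs $I_j$. The function $S=\sum_j\eta_jM_j(\psi)$ is in $H^1(D)$, its trace is $\rho\vartheta^*$, and $|S|\leqslant M\rho$ for some constant $M\geqslant\sup|\vartheta|$.

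For $m\geqslant2$, put $t_m(\zeta)=\vartheta((1-1/m)\zeta)$. Choose $\varepsilon_m>0$ with $\varepsilon_m\|\nabla t_m\|_2\leqslant1$, and set
$$\Theta_m=\frac{S+\varepsilon_mt_m}{\rho+\varepsilon_m}.$$
Then $|\Theta_m|\leqslant M$ and $(\rho+\varepsilon_m)\nabla\Theta_m=\nabla S+\varepsilon_m\nabla t_m-\Theta_m\nabla\rho$. Hence $\Theta_m\in H^1(D)$ and $\|\rho\nabla\Theta_m\|_2$ is bounded independently of $m$. The trace of $\Theta_m$ lies between $\vartheta^*$ and $t_m$, so it tends to $\vartheta^*$ a.e.

Let $\vartheta_m\in H^1(D)$ be the harmonic function with the same trace as $\Theta_m$. We have $|\vartheta_m|\leqslant M$, and $\nabla\vartheta_m\to\nabla\vartheta$ pointwise by Poisson's formula. With $\rho_m=\min(\rho,m)$, the function $\rho_m^2(\vartheta_m-\Theta_m)$ belongs to $H^1_0(D)$. Testing $\Delta\vartheta_m=0$ against it yields
$$\|\rho_m\nabla\vartheta_m\|_2\leqslant\|\rho\nabla\Theta_m\|_2+4M\|\nabla\rho\|_2 .$$
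We conclude by Fatou's lemma.
\end{proof}

For $f=a\nu+b\nu^\perp$, differentiation gives
\begin{equation}\label{grad}
\partial_jf=(\partial_ja-b\,\partial_j\theta)\,\nu+(\partial_jb+a\,\partial_j\theta)\,\nu^\perp\qquad(j=1,2).
\end{equation}
In complex notation, $f=(a+ib)e^{i\theta}$ and $\dv f+i\curl f=(\partial_1-i\partial_2)f$. By \eqref{CR}, this last expression equals $e^{i\theta}(Z_1-iZ_2)$, where
\begin{equation}\label{Z}
Z=(\nabla a-a\nabla h)-(\nabla b-b\nabla h)^\perp.\qquad\text{Thus}\quad(\dv f)^2+(\curl f)^2=|Z|^2 .
\end{equation}

\begin{prop}\label{Pkey}
For every $f=a\nu+b\nu^\perp\in X$:
\begin{subequations}
\begin{align}
\|\nabla b\|+\|b\nabla h\|+\|\nabla a-a\nabla h\|&\leqslant C\,\N(f),\label{key1}\\
\|\nabla f\|&\leqslant C\big(\N(f)+\|a\nabla h\|\big).\label{key2}
\end{align}
\end{subequations}
\end{prop}
\begin{proof}
Let $Y=(\nabla b+b\nabla h)^\perp$. If $b\in\mathscr D(U)$, then
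$$\int_U(\nabla a-a\nabla h)\cdot Y=\int_U\nabla(e^{-h}a)\cdot\big(\nabla(e^hb)\big)^\perp=0.$$
As $a\in V$, Lemma~\ref{Lhardy} shows that the left hand side is continuous with respect to $b\in H^1_0(U)$, so it always vanishes. Therefore
$$\|\nabla b\|^2-\|b\nabla h\|^2=-\int_UZ\cdot Y .$$
Applying Lemma~\ref{Lhardy} on both sides, we get $(1-\lambda)\|\nabla b\|^2\leqslant C\|Z\|\big(\|\nabla b\|+\|b\|\big)+C\|b\|^2$. This bounds $\|\nabla b\|$, and then $\|b\nabla h\|$, by $C\N(f)$. The last term of \eqref{key1} is bounded by means of \eqref{Z}. Finally, \eqref{key2} follows from \eqref{key1} and \eqref{grad}.
\end{proof}

\section{A priori estimates in $H^2$}\label{S4}
For $w\in H^2_0(B)$, the restriction of $(1-\chi)w$ to $O$ is in $H^2_0(O)$. Hence
\begin{equation}\label{away}
\|(1-\chi)w\|_{H^2(O)}\leqslant C\big(\|\Delta w\|_{L^2(O)}+\|w\|_{H^1(O)}\big).
\end{equation}

\begin{theorem}[Estimate with both traces]\label{Ttwo}
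For every Lipschitz Jordan curve, on either side, and for all $w\in H^2_0(B)$:
$$\|w\|_{H^2(O)}\leqslant C\big(\|\Delta w\|_{L^2(O)}+\|\gamma_dw\|_{\mathcal H^{3/2}(\Ga)}+\|\gamma_nw\|_{\mathcal H^{1/2}(\Ga)}+\|w\|_{H^1(O)}\big).$$
\end{theorem}
\begin{proof}
Let $M$ be the sum in parentheses. By definition of the quotient norms, there are $r_1,r_2\in H^2_0(B)$, of norm at most $M$, with $\gamma_dr_1=\gamma_dw$ and $\gamma_nr_2=\gamma_nw$. The fields
$$f=\nabla\big(\chi(w-r_1)\big)=a\nu+b\nu^\perp,\qquad \tilde f=\Big(\nabla\big(\chi(w-r_2)\big)\Big)^\perp=\tilde a\nu+\tilde b\nu^\perp$$
belong to $X$, and $\N(f)+\N(\tilde f)\leqslant CM$. Moreover the field
$$\tilde f-f^\perp=\Big(\nabla\big(\chi(r_1-r_2)\big)\Big)^\perp=(\tilde a+b)\nu+(\tilde b-a)\nu^\perp$$
has $H^1$ norm at most $CM$. Reading off the $\nu$ component in \eqref{grad}, we get
$$\big\|\nabla\tilde a+\nabla b-\tilde b\nabla\theta+a\nabla\theta\big\|\leqslant CM.$$
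By \eqref{key1}, the norms of $\nabla b$, $\tilde b\nabla\theta$ and $\nabla\tilde a-\tilde a\nabla h$ are at most $CM$. Thus $\|\tilde a\nabla h+a\nabla\theta\|\leqslant CM$. But $\nabla h$ and $\nabla\theta$ are orthogonal and of equal length at each point, so $\|a\nabla h\|\leqslant CM$. Now \eqref{key2} gives $\|\nabla f\|\leqslant CM$. Hence $\|\chi w\|_{H^2(O)}\leqslant CM$, and \eqref{away} completes the proof.
\end{proof}

\begin{theorem}[Estimates with one trace]\label{Tone}
For every Lipschitz Jordan curve and either sign, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item Condition $(\mathrm C^\pm)$ holds.
\item $\int_UF^2\dd\mu\leqslant C\,\mathcal E(F)$ for all $F\in\mathcal F$.
\item $\|\nabla f\|\leqslant C\,\N(f)$ for all $f\in X$.
\item $\|w\|_{H^2(O)}\leqslant C\big(\|\Delta w\|_{L^2(O)}+\|w\|_{H^1(O)}\big)$ for all $w\in H^2_0(B)$ with $\gamma_dw=0$.
\item The inequality in {\rm(iv)} holds for all $w\in H^2_0(B)$ with $\gamma_nw=0$.
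\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Equivalence of} (i) \emph{and} (ii). Clearly (ii) implies (i). For the converse we use Maz'ya's truncation argument \cite{Ma}. Given $F\in\mathcal F$ and $j\in\mathbb Z$, let $F_j=\min\{1,(2^{1-j}|F|-1)_+\}$. Since $0\leqslant F_j\leqslant2^{1-j}|F|$ and $|\nabla F_j|\leqslant 2^{1-j}|\nabla F|$, this function is in $\mathcal F$. It equals $1$ where $|F|\geqslant2^j$, so (i) and the inner regularity of $\mu$ give $\mu\{|F|\geqslant2^j\}\leqslant C\mathcal E(F_j)$. Almost everywhere, $\sum_j4^j|\nabla F_j|^2\leqslant4|\nabla F|^2$ and $\sum_j4^jF_j^2\leqslant\frac{16}3F^2$. Therefore
$$\int_UF^2\dd\mu\leqslant\sum_j4^{j+1}\mu\{|F|\geqslant2^j\}\leqslant C\,\mathcal E(F).$$

\emph{Equivalence of} (ii) \emph{and} (iii). If $a=e^hF$, then by \eqref{CR}
$$\int_UF^2\dd\mu=2\|a\nabla h\|^2,\qquad\mathcal E(F)=\|\nabla a-a\nabla h\|^2+\|a\|^2.$$
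Assume (ii) and let $f=a\nu+b\nu^\perp\in X$. By Lemma~\ref{Lframe}, $e^{-h}a\in\mathcal F$. Then (ii) and \eqref{key1} give $\|a\nabla h\|\leqslant C\N(f)$, and (iii) follows from \eqref{key2}.

Assume (iii), let $F\in\mathcal F$ and put $a=e^hF$. Then $\chi a\in V$, so $f=\chi a\nu\in X$. By \eqref{grad} and \eqref{Z},
$$\|\chi a\nabla h\|\leqslant\|\nabla f\|\leqslant C\N(f)\leqslant C\mathcal E(F)^{1/2}.$$
Since $(1-\chi)\nabla h$ is bounded on $U$, we obtain (ii).

\emph{Proof that} (iii) \emph{implies} (iv) \emph{and} (v). Apply (iii) to $\nabla(\chi w)$ or to $(\nabla(\chi w))^\perp$, and use \eqref{away}.

\emph{Proof that each of} (iv) \emph{and} (v) \emph{implies} (iii). Let $f\in X$, extended by zero to $O$. Put $e=f$ if (iv) is assumed, and $e=f^\perp$ if (v) is assumed. The linear form $f\mapsto\int_O\curl e$ is bounded by $C\N(f)$. Subtracting from $f$ a multiple of a fixed element of $X$, with coefficient at most $C\N(f)$, we may therefore assume that $\int_O\curl e=0$.

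On a bounded connected Lipschitz domain, the divergence maps $H^1_0(O;\R^2)$ onto the functions of $L^2(O)$ with zero mean \cite[Chap.~I, \S2]{GR}. By rotation, so does the curl. Thus there is $z\in H^1_0(O;\R^2)$ with $\curl z=\curl e$ and $\|z\|_{H^1(O)}\leqslant C\N(f)$.

The field $e-z$ is the gradient of some $w\in H^2(O)$. For $O^-$ this holds by simple connectedness, and we take $w$ of zero mean. For $O^+$, the extension of $e-z$ by zero outside $B$ is curl-free in $\Om^+$ and has no circulation on large circles, so we can take $w=0$ outside $B$. In both cases $w$ extends to an element of $H^2_0(B)$, and
$$\|\Delta w\|_{L^2(O)}+\|w\|_{H^1(O)}\leqslant C\N(f).$$
If $e=f^\perp$, then $\gamma_nw=0$ and (v) applies to $w$. If $e=f$, then $\gamma_dw$ is a constant $c$ with $|c|\leqslant C\N(f)$, and (iv) applies to $w-c\chi$. Either way $\|w\|_{H^2(O)}\leqslant C\N(f)$. Since $e=\nabla w+z$, this proves (iii).
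\end{proof}

In particular, $(\mathrm C^\pm)$ is invariant under dilations, and $(\mathrm C^-)$ does not depend on the pole of $g$.

\section{Surface potentials and the Laplace equation in $L^2$}\label{S5}
\subsection*{Representation of harmonic functions}
Let $\gamma$ be one of the three operators $\gamma_d$, $\gamma_n$ and $(\gamma_d,\gamma_n)$. Let $\mathcal H$ be, accordingly, $\mathcal H^{3/2}(\Ga)$, $\mathcal H^{1/2}(\Ga)$ or their product. For $\xi$ in the dual space $\mathcal H'$, put $\mathscr P\xi=G*\gamma^*\xi$. This is a single layer potential, a double layer potential, or a sum of both. Let $\mathscr H_\gamma$ denote $\mathscr H_0(\Om^\pm)$ if $\gamma=\gamma_n$, and $\mathscr H(\Om^\pm)$ otherwise.

\begin{prop}\label{Pdual}
Every $u\in\mathscr H_\gamma$ is the restriction of some $\mathscr P\xi$ if and only if
\begin{equation}\label{apriori}
\|w\|_{H^2(O')}\leqslant C\big(\|\Delta w\|_{L^2(O')}+\|\gamma w\|_{\mathcal H}+\|w\|_{H^1(O')}\big)\qquad\text{for all }w\in H^2_0(B).
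\end{equation}
In that case $\xi$ can be chosen to depend linearly on $u$, with $\|\xi\|_{\mathcal H'}\leqslant C\|u\|_{L^2(O)}$.
\end{prop}
\begin{proof}
Assume \eqref{apriori}. The restrictions to $O'$ of the functions of $H^2_0(B)$ form a closed subspace $W$ of $H^2(O')$. By Peetre's lemma, the operator
$$T:W\longrightarrow L^2(O')\times\mathcal H,\qquad Tw=(\Delta w,\gamma w),$$
has closed range. By Green's formula, the elements of its kernel are constant. Hence the kernel is trivial, except when $O'=\Om^-$ and $\gamma=\gamma_n$.

Let $u\in\mathscr H_\gamma$ and put $\ell(w)=-\int_Ou\,\Delta w$ for $w\in H^2_0(B)$. If $w=0$ in $O'$, then $w|_O\in H^2_0(O)$ and $\ell(w)=0$. Using an extension operator, we see that $\ell$ defines a linear form on $W$ of norm at most $C\|u\|_{L^2(O)}$.

This form vanishes on $\ker T$. Indeed, in the exceptional case, extend the constant $1$ to a function $w\in\mathscr D(B)$ that is radial about the center of $B$ and equal to $1$ on a concentric disk containing $\overline{\Om^-}$. Since $u\in\mathscr H_0(\Om^+)$ has zero mean on every circle surrounding $\Ga$, we get $\ell(w)=0$.

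By the closed range theorem, $\ell=T^*(u',\xi)$ for a pair $(u',\xi)\in L^2(O')\times\mathcal H'$ depending linearly and continuously on $u$. Let $\tilde u$ equal $u$ in $\Om^\pm$ and $u'$ in $O'$. Then
$$-\int_B\tilde u\,\Delta w=\langle\xi,\gamma w\rangle\qquad\text{for all }w\in H^2_0(B),$$
so $v=\tilde u-\mathscr P\xi$ is harmonic in $B$. If $u$ is given in $\Om^-$, we represent $v$ by Lemma~\ref{Lclass} and add the corresponding density to $\xi$. If $u$ is given in $\Om^+$, then $v$ is harmonic in $\R^2$ and $v=c\ln|x|+o(1)$ at infinity, so $v=0$ by Liouville's theorem.

Conversely, assume that every element of $\mathscr H_\gamma$ is represented, and fix $x_0\in O'$. We claim that every harmonic function $u\in L^2(O)$ is the restriction of a function
\begin{equation}\label{split}
\tilde u=\mathscr P\xi+v+c\,G(\cdot-x_0),\qquad\xi\in\mathcal H',\quad v\in L^2(B)\text{ harmonic},\quad c\in\R.
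\end{equation}
For $O=O^-$ there is nothing to prove. For $O=O^+$, expand $u$ in a Laurent series in an annulus adjacent to $\partial B$, and let $v$ be the part of the series that is harmonic in $B$. The remainder is bounded near $\partial B$, so $v\in L^2(B)$, and $u-v$ extends to an element of $\mathscr H(\Om^+)$. Subtracting a multiple of $G(\cdot-x_0)$ leaves an element of $\mathscr H_0(\Om^+)$, which proves the claim. By the open mapping theorem, we can arrange in \eqref{split} that
$$\|\xi\|_{\mathcal H'}+|c|+\|\tilde u\|_{L^2(B)}\leqslant C\|u\|_{L^2(O)}.$$

Let now $w\in H^2_0(B)$. Adding to $w$ an element of $H^2_0(O)$ changes neither side of \eqref{apriori}. We may thus assume that $u=\Delta w|_O$ is orthogonal to the closed space $\Delta H^2_0(O)$, that is, harmonic. With $\tilde u$ as above,
$$\|u\|_{L^2(O)}^2=\int_O\tilde u\,\Delta w=-\int_{O'}\tilde u\,\Delta w-\langle\xi,\gamma w\rangle-c\,w(x_0).$$
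Interior regularity gives $|w(x_0)|\leqslant C(\|\Delta w\|_{L^2(O')}+\|w\|_{L^2(O')})$. Hence $\|\Delta w\|_{L^2(O)}$ is bounded by the right hand side of \eqref{apriori}. As $\|w\|_{H^2(B)}\leqslant C\|\Delta w\|_{L^2(B)}$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T1} and \ref{T2}]
For $\gamma=(\gamma_d,\gamma_n)$, estimate \eqref{apriori} is Theorem~\ref{Ttwo} on the side $O'$. This proves Theorem~\ref{T1}.

For $\gamma=\gamma_d$ or $\gamma=\gamma_n$, estimate \eqref{apriori} is equivalent to its special case $\gamma w=0$, since we can subtract from $w$ a function $r\in H^2_0(B)$ with $\gamma r=\gamma w$ and $\|r\|_{H^2(B)}=\|\gamma w\|_{\mathcal H}$. These special cases are assertions (iv) and (v) of Theorem~\ref{Tone} on the side $O'$. This proves Theorem~\ref{T2}.
\end{proof}

\subsection*{The Dirichlet and Neumann problems}
Following \cite{Mu}, let $\mathcal H^{1/2}_d(\Ga)=\gamma_n(\ker\gamma_d)$ and $\mathcal H^{3/2}_n(\Ga)=\gamma_d(\ker\gamma_n)$, the kernels being taken in $H^2_0(B)$. These spaces carry the quotient norms, and their duals are denoted by $\mathcal H^{-1/2}_d(\Ga)$ and $\mathcal H^{-3/2}_n(\Ga)$. The traces of $u\in\mathscr H(\Om^-)$ are defined in these duals by
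$$\langle\gamma_d^-u,\gamma_nw\rangle=\int_{\Om^-}u\,\Delta w\quad(\gamma_dw=0),\qquad
\langle\gamma_n^-u,\gamma_dw\rangle=-\int_{\Om^-}u\,\Delta w\quad(\gamma_nw=0).$$

\begin{theorem}[Solvability of the interior problems]\label{Tlap}
For a Lipschitz Jordan curve, each of the following assertions is equivalent to $(\mathrm C^-)$:
\begin{enumerate}
\item For every $p\in\mathcal H_d^{-1/2}(\Ga)$ there is $u\in\mathscr H(\Om^-)$ with $\gamma_d^-u=p$.
\item For every $q\in\mathcal H_n^{-3/2}(\Ga)$ with $\langle q,1\rangle=0$ there is $u\in\mathscr H(\Om^-)$ with $\gamma_n^-u=q$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $W=\{w\in H^2(\Om^-):\gamma_dw=0\}$ in the first case, and $W=\{w\in H^2(\Om^-):\gamma_nw=0\}/\R$ in the second. The boundary data correspond exactly to the forms $\ell\in W'$ that vanish on $H^2_0(\Om^-)$. The operator $\Delta:W\to L^2(\Om^-)$ is injective. By Theorem~\ref{Tone} and Peetre's lemma, $(\mathrm C^-)$ holds if and only if this operator is bounded below, that is, if and only if $\Delta^*:L^2(\Om^-)\to W'$ is onto.

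If $\Delta^*$ is onto, the problem is solvable, because a preimage of a form vanishing on $H^2_0(\Om^-)$ is harmonic. Conversely, assume solvability and let $\ell\in W'$. Since $\Delta$ is bounded below on $H^2_0(\Om^-)$, there is $u_0\in L^2(\Om^-)$ such that $\ell-\Delta^*u_0$ vanishes on $H^2_0(\Om^-)$. This difference is in the range of $\Delta^*$, and hence so is $\ell$.
\end{proof}

\section{Generalized polygons}\label{S6}
The next lemma replaces Grisvard's integration by parts along the sides of a polygon \cite[\S4.3]{Gr}.

\begin{lemma}\label{Ljac}
Let $K$ be a nonempty closed subset of the unit circle of zero length. If $f\in H^1(U;\R^2)$ and the trace of $f$ on $\partial U$ takes its values in the cone $\R K$, then $\|\nabla f\|^2=\|\dv f\|^2+\|\curl f\|^2$.
\end{lemma}
\begin{proof}
Since $(\dv f)^2+(\curl f)^2=|\nabla f|^2+2\det\nabla f$, we must show that $\int_U\det\nabla f=0$. The cone $\R K$ is closed and has zero area. For $\psi\in\mathscr D(\R^2\setminus\R K)$, the field
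$$Y(y)=y\int_0^1t\,\psi(ty)\dd t$$
is smooth, vanishes on $\R K$ and satisfies $\dv Y=\psi$. It is homogeneous of degree $-1$ for large $|y|$, hence globally Lipschitz. Thus $Y(f)\in H^1_0(U;\R^2)$. Writing $J(u,v)=\partial_1u\,\partial_2v-\partial_2u\,\partial_1v$, we have
$$\psi(f)\det\nabla f=J\big(Y_1(f),f_2\big)+J\big(f_1,Y_2(f)\big).$$
The integral of $J(u,v)$ vanishes when one argument is in $H^1_0(U)$ and the other in $H^1(U)$. Therefore $\int_U\psi(f)\det\nabla f=0$. Letting $\psi$ increase to the indicator function of $\R^2\setminus\R K$, we find that $\det\nabla f$ has zero integral over $\{f\notin\R K\}$.

On $\{f\in\R K\}$ we have $\det\nabla f=0$ a.e. For Lipschitz maps this follows from the area formula. It extends to $f$, which coincides, together with its gradient, with a Lipschitz map outside a set of arbitrarily small measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
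We verify assertion (iii) of Theorem~\ref{Tone}, on either side. Multiplication by a smooth function preserves $X$ and is bounded for $\N$, and (iii) is clear for fields in $H^1_0$. By a partition of unity, we may thus assume that $f\in X$ is supported in a neighborhood where \eqref{genpol} holds.

Choose $r>2$ with $1-1/r<\alpha$. Then $\sigma\in W^{1-1/r,r}(\Ga)$, so $\sigma$ extends to a function in $W^{1,r}(U)$. The embedding of $H^1(U)$ in $L^{2r/(r-2)}(U)$ is compact. With H\"older's inequality, this gives for every $\varepsilon>0$
$$\big\||f|\nabla\sigma\big\|\leqslant\varepsilon\|\nabla f\|+C_\varepsilon\|f\|.$$
The field $f_0=e^{-i\sigma}f$ satisfies the assumptions of Lemma~\ref{Ljac}, so $\|\nabla f_0\|=\|(\partial_1-i\partial_2)f_0\|$. Hence
$$\|\nabla f\|\leqslant\|\nabla f_0\|+\big\||f|\nabla\sigma\big\|\leqslant\|(\partial_1-i\partial_2)f\|+2\big\||f|\nabla\sigma\big\|.$$
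Taking $\varepsilon=1/4$ gives (iii).
\end{proof}

\section{Counterexamples}\label{S7}
We define the curves by their exterior conformal maps, normalized by $\phi'(\infty)=1$. A dilation, which does not affect $(\mathrm C^\pm)$, then makes the logarithmic capacity less than $1$.

Put $\mathsf k(\zeta)=1/(\zeta\phi'(\zeta))$, so that $\partial_1g-i\partial_2g=\mathsf k\circ\phi^{-1}$. Regarding $F$ as a function on $A=\{1<|\zeta|<e\}$, we can rewrite \eqref{defE} as
\begin{equation}\label{disk}
\int_UF^2\dd\mu=2\int_AF^2|\mathsf k'|^2,\qquad\mathcal E(F)=\int_A\Big(|\nabla F|^2|\mathsf k|^2+\frac{F^2}{|\zeta|^2}\Big).
\end{equation}
Near $\zeta=1$ we use the coordinates $(t,\varphi)$ defined by $\log\zeta=e^{-t+i\varphi}$, with $t>1$ and $|\varphi|<\pi/2$. They preserve Dirichlet integrals, and the area element is comparable to $e^{-2t}\dd t\dd\varphi$.

\begin{lemma}\label{Lfail}
Assume that $|\mathsf k|^2\leqslant Ct$ for $t>1$, and that $\mathsf k'$ is square integrable on $\{1<t<T\}$ for every finite $T$, but not on $\{t>1\}$. Then $(\mathrm C^+)$ fails.
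\end{lemma}
\begin{proof}
For $m>2$, let $F_m$ be the function of $t$ equal to $t-1$ on $[1,2]$, to $1$ on $[2,m]$ and to $2-\ln t/\ln m$ on $[m,m^2]$, extended by zero to the rest of $A$. By \eqref{disk}, $F_m\in\mathcal F$ and
$$\mathcal E(F_m)\leqslant C+\frac C{(\ln m)^2}\int_m^{m^2}\frac{\dd t}t\leqslant C,$$
whereas $\int F_m^2\dd\mu\to\infty$. This contradicts assertion (ii) of Theorem~\ref{Tone}.
\end{proof}

\subsection*{A curve of class $\mathcal C^{1,1/2}$}
For curves with H\"older continuous normal, the criterion can be read on the boundary, and does not depend on the side.

\begin{prop}\label{Pside}
Let $\Ga$ be of class $\mathcal C^{1,\alpha}$ for some $\alpha>0$. Each of $(\mathrm C^+)$ and $(\mathrm C^-)$ is equivalent to
\begin{equation}\label{bdry}
\|a_0n\|_{H^{1/2}(\Ga)}\leqslant C\|a_0\|_{H^{1/2}(\Ga)}\qquad\text{for all scalar functions $a_0$ such that }a_0n\in H^{1/2}(\Ga;\R^2).
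\end{equation}
\end{prop}
\begin{proof}
By Kellogg's theorem \cite[Theorem 3.5]{Po}, $|\nabla g|$ is bounded above and below on $U$. Hence $\mathcal E(F)$ is comparable to $\|F\|_{H^1(U)}^2$, and $\dd\mu$ to $|\nabla h|^2\dd x$. After multiplication by $\chi$, assertion (ii) of Theorem~\ref{Tone} is thus equivalent to
\begin{equation}\label{flat}
\|a\nabla h\|\leqslant C\|a\|_{H^1(U)}\qquad\text{for all }a\in V.
\end{equation}

Assume \eqref{flat} and let $a_0n\in H^{1/2}$. By Lemma~\ref{Lframe}, $a_0$ is the trace of a function $a\in V$. Since $H^1_0(U)\subset V$, we may take $\|a\|_{H^1(U)}\leqslant C\|a_0\|_{H^{1/2}}$. Then $\|a_0n\|_{H^{1/2}}\leqslant C\|a\nu\|_{H^1(U)}\leqslant C\|a\|_{H^1(U)}$, which gives \eqref{bdry}.

Assume \eqref{bdry} and let $a\in V$. There is a field $f=\tilde a\nu+b\nu^\perp\in X$ with the same trace as $a\nu$, and with $\|f\|_{H^1(U)}\leqslant C\|a\|_{H^1(U)}$. By \eqref{grad} and \eqref{key1}, $\|\tilde a\|_{H^1(U)}+\|\tilde a\nabla h\|\leqslant C\|f\|_{H^1(U)}$. Applying Lemma~\ref{Lhardy} to $a-\tilde a\in H^1_0(U)$, we obtain \eqref{flat}.
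\end{proof}

\begin{proof}[Proof of the first point of Theorem~\ref{T4}]
We use a lacunary series, as in \cite{Fi,Co}, but we damp it away from one point. For $|z|\leqslant1$, let
$$\Psi(z)=\sum_{j\geqslant1}\Psi_j(z),\qquad\Psi_j(z)=2^{-j}z^{4^j}\Big(\frac{1+z}2\Big)^j.$$
We have
\begin{equation}\label{terms}
|\Psi_j(z)|\leqslant2^{-j},\qquad|\Psi_j'(z)|\leqslant2^{j+1}|z|^{4^j-1}\Big|\frac{1+z}2\Big|^{j-1}.
\end{equation}
Hence $|\Psi|\leqslant1$ and $|\Psi(z)-\Psi(z')|\leqslant\sum_j\min(2^{1-j},2^{j+1}|z-z'|)\leqslant C|z-z'|^{1/2}$.

The function $2^{j+1}|z|^{4^j-1}$ has norm $2\sqrt\pi$ in $L^2(D^-)$. By \eqref{terms}, $\Psi'$ is therefore square integrable on $D^-\cap\{|1+z|\leqslant2r\}$ for every $r<1$, and hence outside every neighborhood of $z=1$. On the other hand, the polynomials $\Psi_j$ involve disjoint sets of powers of $z$. Parseval's identity and the Cauchy--Schwarz inequality give
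$$\int_{D^-}|\Psi'|^2=\pi\sum_{j\geqslant1}\sum_{l=0}^j\frac{4^j+l}{4^j}\bigg(2^{-j}\binom jl\bigg)^2\geqslant\pi\sum_{j\geqslant1}\frac1{j+1}=\infty.$$

Since $\Psi(z)=\mathscr O(z^4)$, the equation $\phi'(\zeta)=1+\frac14\Psi(1/\zeta)$ has a single-valued solution on $\{|\zeta|\geqslant1\}$. Two points of this set are joined in it by a path of length at most $\pi/2$ times their distance. Thus $\phi(\zeta)-\zeta$ has Lipschitz constant at most $\pi/8<1$. It follows that $\phi$ is the exterior conformal map of a Jordan curve $\Ga$ of class $\mathcal C^{1,1/2}$.

On $A$, the function $\mathsf k$ is bounded and
$$\mathsf k'(\zeta)=\frac{\Psi'(1/\zeta)}{4\zeta^3\phi'(\zeta)^2}-\frac1{\zeta^2\phi'(\zeta)},\qquad \frac34\leqslant|\phi'|\leqslant\frac54.$$
By Lemma~\ref{Lfail}, $(\mathrm C^+)$ fails. By Proposition~\ref{Pside}, so does $(\mathrm C^-)$. We conclude with Theorem~\ref{T2}.
\end{proof}

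\subsection*{A family of convex curves}
For $|\zeta|\geqslant1$, $\zeta\neq\pm1$, and $0<s\leqslant1$, define with principal branches
$$P(\zeta)=\frac1{1-\zeta^{-2}},\qquad L(\zeta)=1+\frac14\log P(\zeta),\qquad\phi_s'(\zeta)=L(\zeta)^{-s}.$$
Here $\re P\geqslant1/2$ and $\re L\geqslant1-\frac14\ln2>3/4$. The function $\phi_s'$ is bounded, and equals $1+\mathscr O(\zeta^{-2})$ at infinity. It thus has a primitive $\phi_s$, continuous on $\{|\zeta|\geqslant1\}$. We let $\Ga_s$ be the image of the unit circle under $\phi_s$.

\begin{proof}[Proof of the second point of Theorem~\ref{T4}]
The numbers $P$ and $L$ have positive real parts, and imaginary parts of the same sign. Hence $\re(P/L)>0$. As $\zeta L'=-(P-1)/2$, we get
$$\re\Big(1+\zeta\frac{\phi_s''}{\phi_s'}\Big)=1+\frac s2\re\frac{P-1}L\geqslant1-\frac1{2|L|}>\frac13.$$
On the unit circle, the left hand side is the derivative of the tangent angle $\arg\zeta+\pi/2-s\arg L(\zeta)$. This angle is continuous, because $\arg L\to0$ at $\pm1$. It is therefore strictly increasing, and it gains $2\pi$ in one turn. So $\Ga_s$ is a strictly convex Jordan curve of class $\mathcal C^1$, analytic except at $\phi_s(\pm1)$. By the argument principle, $\phi_s$ is its exterior conformal map.

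In a bounded convex domain, $\|\nabla^2w\|_{L^2}\leqslant\|\Delta w\|_{L^2}$ for all $w\in H^2\cap H^1_0$ \cite{Ka}. Hence $(\mathrm C^-)$ holds by Theorem~\ref{Tone}, and both representations hold in $\Om^+$. It remains to show that $(\mathrm C^+)$ holds if and only if $s\neq1/2$.

The function $\mathsf k=L^s/\zeta$ is odd. On $A$, away from $\pm1$, both $\mathsf k$ and $\mathsf k'$ are bounded. Near $\zeta=1$, for $t\geqslant t_0$ with $t_0$ large, we have $|L|\asymp t$ and $|L'|\asymp e^t$. Therefore
$$|\mathsf k|^2\asymp t^{2s},\qquad\dd\mu\asymp t^{2s-2}\dd t\dd\varphi.$$
For $s=1/2$, Lemma~\ref{Lfail} shows that $(\mathrm C^+)$ fails.

Let $s\neq1/2$. We verify assertion (ii) of Theorem~\ref{Tone}. By \eqref{disk}, symmetry and a partition of unity, it is enough to consider $F\in\mathcal F$ supported in $\{t\geqslant t_0\}$. For almost every $\varphi$, the function $y(t)=F(t,\varphi)$ is locally absolutely continuous and vanishes at $t_0$, and $t^{s-1}y$ and $t^sy'$ are in $L^2(t_0,\infty)$. Integrating by parts,
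$$(2s-1)\int_{t_0}^Ty^2t^{2s-2}\dd t=y(T)^2T^{2s-1}-2\int_{t_0}^Tyy'\,t^{2s-1}\dd t.$$
Since $y^2t^{2s-2}$ is integrable, the boundary term tends to zero along some sequence $T\to\infty$. We obtain Hardy's inequality
$$\int_{t_0}^\infty y^2t^{2s-2}\dd t\leqslant\frac4{(2s-1)^2}\int_{t_0}^\infty(y')^2t^{2s}\dd t.$$
Integration with respect to $\varphi$ gives $\int F^2\dd\mu\leqslant C\mathcal E(F)$. Thus $(\mathrm C^+)$ holds, and Theorem~\ref{T2} completes the proof.
\end{proof}

\appendix
\section{List of the main notations}
\begin{center}
\begin{tabular}{|l|l|}
\hline
$O^-=\Om^-$, $O^+=\Om^+\cap B$ & the two sides of $\Ga$ in the disk $B$\\
$\phi$, $g$, $U$, $\varSigma$, $A$ & conformal map, Green function, $\{0<g<1\}$, $\{g=1\}$, $\phi^{-1}(U)$\\
$h$, $\nu=e^{i\theta}$, $\vartheta$, $\mathsf k$ & $\ln|\nabla g|$, $\nabla g/|\nabla g|$, $\arg\phi'$, $1/(\zeta\phi')$\\
$\mu$, $\mathcal E$, $\mathcal F$ & measure, energy and admissible functions, see \eqref{defE}\\
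$X$, $V$, $\N$ & fields normal to $\Ga$, their $\nu$ components, div-curl norm (Section~\ref{S3})\\
$\mathscr H(\Om^\pm)$, $\mathscr H_0(\Om^\pm)$ & the harmonic functions to be represented\\
$\mathcal H^{-3/2}(\Ga)$, $\mathcal H^{-1/2}(\Ga)$ & densities of $\SL$ and $\DL$\\
\hline
\end{tabular}
\end{center}

\end{document}
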